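\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rpart}{Re}
\DeclareMathOperator{\ipart}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GN}{\mathrm{G}(N)}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The exact rate of convergence of linear functions\\ on the classical compact groups}
\author{Claude}
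\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far $\rpart\tr AU$ is from a normal random variable when $U$ is an $N\times N$ Haar distributed unitary, orthogonal or symplectic matrix and $A$ is any deterministic matrix with $\tr AA^*=N$. In the unitary case the total variation distance is bounded above and below by absolute multiples of
\[
\frac{\tr(AA^*-I)^2}{N^3}+\frac{1}{\sqrt N\,(N+1)!}.
\]
For all three groups we find the leading order asymptotics of the Kolmogorov and total variation distances, uniformly in $A$, including the transition from polynomial to superexponential decay. We also treat any fixed number of linear functions jointly. The proofs rest on a shift identity for Bessel functions of matrix argument and on a Berry-Ess\'een inequality that compares $A$ with the identity matrix.
\end{abstract}

\hspace{.26cm} 2020 MSC: 15B52, 60F05, 33C70

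\section{Introduction}
\label{sec:intro}

Traces of random matrices from the classical compact groups are remarkably close to Gaussian~\cite{DS94,Joh97,Mec19}. They belong to the larger family of linear functions $\tr AU$, where $U$ is an $N\times N$ Haar distributed matrix and $A$ is deterministic. The characteristic function of $\rpart\tr AU$ appears in lattice gauge theory as the one-link integral~\cite{BG80,Sam80}, and in multivariate statistics as a Bessel function of matrix argument~\cite{Jam64}. Throughout, we normalise $A$ so that $\tr AA^*=N$.

D'Aristotile, Diaconis and Newman~\cite{ADN03} proved a central limit theorem for $\rpart \tr AU$. Using Stein's method, Meckes~\cite{Mec08} showed that the total variation distance to the limit is $O(N^{-1})$ for every $A$, on both the orthogonal and the unitary group. This is the correct order when $A$ has rank one. Fulman and R\"ollin~\cite{FR11} improved the constant in the orthogonal case, and Chatterjee and Meckes~\cite{CM08} obtained a bound $O(r/N)$ in the Wasserstein metric for $r$ linear functions.

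Keating, Mezzadri and Singphu~\cite{KMS11} asked how the rate depends on $A$. Their theorem concerns the unitary group and assumes that $\norm{A}^2=O(N^b)$ with $0\le b<1$, where $\norm A$ is the greatest singular value. It gives the bound $O(N^{-2+b})$ in the Kolmogorov metric and $O(N^{-2+b+\epsilon})$ in total variation. They also computed the fourth and sixth cumulants, which they expressed through the deviation of $AA^*$ from a multiple of the identity.

Much more is known when $A=I$. Johansson~\cite{Joh97} proved that the convergence on the unitary group is superexponential. Courteaut, Johansson and Lambert~\cite{CJL24} determined the total variation distance up to polynomial factors, for the special orthogonal and symplectic groups as well. Recently Irfan~\cite{Irf26} found its exact asymptotics for the complex trace of a unitary matrix and of its powers. These works use Toeplitz and Fredholm determinant formulae that rely on the trace being a class function.

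The rates above range from $N^{-1}$ to about $1/N!$. The purpose of this paper is to give the true rate for every $A$. We show that the error is the sum of two terms. One is proportional to the fourth cumulant, which is of order $N^{-3}\tr(AA^*-I)^2$. The other oscillates rapidly, is superexponentially small and does not depend on $A$. The two cannot cancel, so we obtain matching upper and lower bounds, with sharp constants as $N\to\infty$. No assumption on the singular values is needed, and one argument covers the three groups.

Our approach has two main ingredients. The first is an exact identity for the effect on the characteristic function of adding a multiple of $I$ to $AA^*$. It expresses the moments in terms of $AA^*-I$, and it also isolates the superexponential term. The second is a bound on the characteristic function at large arguments, obtained by following a gradient flow on the group for imaginary time. This is a matrix version of Johansson's change of variables in the eigenvalues~\cite{Joh97,JL21}. Asymptotic expansions of the unitary integral for bounded complex $A$ have been studied by Novak~\cite{Nov22}; we do not use them, nor any of the rates quoted above.

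The results are stated in \S\ref{se:results}. In \S\ref{se:moments} we derive the shift identity and estimate the moments. The Berry-Ess\'een inequality is proved in \S\ref{se:be}, and the case $A=I$ is analysed in \S\ref{se:identity}. The proofs of the main theorems occupy \S\ref{se:vector} and \S\ref{se:main}.

\section{Statement of results}
\label{se:results}

\subsection{Preliminaries}

Let $\mathbb K$ be the real numbers, the complex numbers or the quaternions, and set
\[
\beta:=\dim_\R\mathbb K\in\{1,2,4\},\qquad \alpha:=2/\beta .
\]
We denote by $\GN$ the group of unitary $N\times N$ matrices over $\mathbb K$, that is $\mathrm O(N)$, $\mathrm U(N)$ or $\mathrm{Sp}(N)$. Let $U\in\GN$ be Haar distributed and let $A\in\mathbb K^{N\times N}$ satisfy $\tr AA^*=N$. The random variable
\begin{equation}
X_A:=\sqrt\beta\,\rpart\tr AU
\end{equation}
is symmetric and has variance one. By the invariance of Haar measure, its distribution depends only on the singular values $\nu=\nu_1\ge\dots\ge\nu_N$ of $A$. When dealing with a single matrix we may therefore take $A=\diag(\nu_1,\dots,\nu_N)$. Note that $1\le\nu^2\le N$ and $\abs{X_A}\le 2N$.

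The matrix $A$ enters our results through
\begin{equation}
B:=AA^*-I,\qquad \Delta=\Delta(A):=\frac{\tr B^2}{N^3},\qquad \eps:=\frac{\nu^2}{N^2}.
\end{equation}
Since $\tr B^2=\tr(AA^*)^2-N\le N\nu^2$, we have
\begin{equation}
\label{eq:Delta_eps}
\Delta\le\eps\le N^{-1}.
\end{equation}
We shall see in \S\ref{sse:mom} that the fourth cumulant of $X_A$ is
\begin{equation}
\label{eq:kappa}
\kappa_4=-\frac{3\alpha\tr B^2}{N(N-1)(N+\alpha)}=-3\alpha\Delta\bigl(1+O(N^{-1})\bigr).
\end{equation}
The second scale in the problem is
\begin{equation}
h_N:=\frac{e^{2\alpha}\,\Gamma(1+\alpha)\,\alpha^N}{\sqrt{2\pi N}\;\Gamma(N+1+\alpha)} .
\end{equation}
For the unitary group $h_N=e^2/\bigl(\sqrt{2\pi N}\,(N+1)!\bigr)$.

Let $Z$ be a standard normal random variable, with density $\phi$ and distribution function $\Phi$. We write $F_A$ and $\psi_A$ for the distribution function and the characteristic function of $X_A$, and
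\[
\dK(A):=\sup_{x\in\R}\abs{F_A(x)-\Phi(x)},\qquad
\dTV(A):=\sup_{E\subset\R}\abs{\Prob\{X_A\in E\}-\Prob\{Z\in E\}},
\]
where $E$ runs over the Borel sets. The letters $C$ and $c$ stand for positive constants whose values may change. They are absolute unless they carry a subscript.

\subsection{Rates of convergence}

\begin{theorem}
\label{th:order}
For every $N\ge2$ and every $A$ with $\tr AA^*=N$,
\begin{gather}
c\left(\Delta+\frac{h_N}{\sqrt N}\right)\le \dK(A)\le C\left(\Delta+\frac{h_N}{\sqrt N}\right),\\
c\,(\Delta+h_N)\le \dTV(A)\le C\,(\Delta+h_N).
\end{gather}
\end{theorem}

If $\nu^2=O(N^b)$, then \eqref{eq:Delta_eps} shows that both distances are $O(N^{-2+b})$ for all $0\le b\le1$. This contains the theorems of~\cite{KMS11}, without the loss of $N^\epsilon$ and without the restriction $b<1$. However, $b$ does not determine the rate. If $AA^*$ has one eigenvalue $N^b$, with $0<b<1$, and the others are equal, the true order is $N^{-3+2b}$. As $A$ approaches $\GN$, every order down to the superexponential one occurs.

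We can also give the leading order asymptotics.

\begin{theorem}
\label{th:asymptotics}
As $N\to\infty$, uniformly in $A$,
\begin{align}
\label{eq:K_asy}
\dK(A)&\sim\max_{x\in\R}\left(\frac{\alpha\Delta}{8}\abs{\phi'''(x)}+\frac{h_N}{\sqrt{2\pi N}}\,e^{-x^2/4}\right),\\
\label{eq:TV_asy}
\dTV(A)&\sim\frac1{4\pi}\int_{\R}\int_0^{2\pi}\abs{\frac{\alpha\Delta}{8}\phi^{(4)}(x)+\frac{h_N}{\sqrt\pi}\,e^{-x^2/4}\cos\vartheta}d\vartheta\,dx .
\end{align}
\end{theorem}

In particular, whenever $\Delta/h_N\to\infty$,
\[
\dK(A)\sim\tfrac18\norm{\phi'''}_\infty\,\alpha\Delta\approx0.0688\,\alpha\Delta,\qquad
\dTV(A)\sim\tfrac1{16}\norm{\phi^{(4)}}_1\,\alpha\Delta\approx0.175\,\alpha\Delta .
\]
The greatest value of $\Delta$ is $(N-1)/N^2$, attained at rank one. Hence the best constant in Meckes' theorem is asymptotically $\alpha\norm{\phi^{(4)}}_1/16$. At the other extreme, $\min_A\dTV(A)\sim\dTV(I)\sim2h_N/\pi$.

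Now fix $r\ge1$ and take matrices $A_1,\dots,A_r$ with $\rpart\tr A_iA_j^*=N\delta_{ij}$. For $\zeta\in\R^r$ put $A(\zeta):=\sum_i\zeta_iA_i$, and define
\[
\mathbf X:=(X_{A_1},\dots,X_{A_r}),\qquad \Delta_*:=\max_{\abs\theta=1}\Delta\bigl(A(\theta)\bigr).
\]
Let $\kappa(\zeta)$ be the fourth cumulant of $\zeta\cdot\mathbf X$. It is a quartic form, and we write $\kappa(\partial)$ for the corresponding differential operator. Let $\mathbf Z$ be a standard normal vector in $\R^r$, with density $\phi_r$.

\begin{theorem}
\label{th:vector}
As $N\to\infty$ with $r$ fixed, uniformly in $A_1,\dots,A_r$,
\begin{equation}
\label{eq:vector_asy}
\dTV(\mathbf X,\mathbf Z)\sim\frac1{4\pi}\int_{\R^r}\int_0^{2\pi}\abs{\tfrac1{24}\kappa(\partial)\phi_r(x)+\Omega_N(x)\cos\vartheta}d\vartheta\,dx,
\end{equation}
where
\[
\Omega_N(x):=\frac{\sqrt2\,h_N}{(2\pi)^{r/2}}\left(\frac{\sqrt{2N}}{\abs x}\right)^{(r-1)/2}e^{-\abs x^2/4}.
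\]
Both sides of \eqref{eq:vector_asy} lie between $c_r$ and $C_r$ times $\Delta_*+N^{(r-1)/4}h_N$.
\end{theorem}

\begin{remark}
For the unitary group, the choice $A_1=A$, $A_2=-iA$ gives the complex random variable $\tr AU$, and then $\Delta_*=\Delta(A)$. When $A=I$ the right-hand side of \eqref{eq:vector_asy} equals $2^{3/4}\pi^{-3/2}\Gamma(3/4)\,e^2N^{-1/4}/(N+1)!$. This special case is due to Irfan~\cite[Theorem~1]{Irf26}.
\end{remark}

Behind these theorems is a Berry-Ess\'een inequality in which $X_A$ is compared with $X_I$ rather than with $Z$. It holds on the whole real line, and every error term carries the factor $\Delta$.

\begin{theorem}
\label{th:be}
For every $m\ge0$, all $N\ge N_m$, all $A$ and all $\xi\in\R$,
\begin{equation}
\abs{\psi_A(\xi)-\psi_I(\xi)-\frac{\kappa_4}{24}\xi^4e^{-\xi^2/2}}
\le C_m\Delta\left(\eps\,\xi^6e^{-\xi^2/4}+\frac{e^{-cN}}{(1+\abs\xi)^m}\right).
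\end{equation}
\end{theorem}

From now on we write $t:=\xi^2/2$. Except at the end of \S\ref{se:vector} and \S\ref{se:main}, $N$ is assumed to exceed a threshold that depends only on the fixed parameters $m$ and $r$.

\section{Moments of $X_A$}
\label{se:moments}

In this section we express the moments of $X_A$ in terms of the traceless matrix $B$, and bound them up to an order proportional to $N$.

\subsection{Jack polynomials}

Let $p_j$ denote the power sums and $\partial_j:=\partial/\partial p_j$. For a partition $\lambda$ of size $\abs\lambda$ and length $\ell(\lambda)$, put $p_\lambda:=\prod_i p_{\lambda_i}$. Let $J_\lambda$ be the Jack symmetric function with parameter $\alpha$, normalised so that the coefficient of $p_1^{\abs\lambda}$ is one. Symmetric functions of a Hermitian matrix are evaluated at its eigenvalues.

A box $s=(i,j)$ of $\lambda$ has an arm length $a(s)$, a leg length $l(s)$ and a content $\gamma(s):=\alpha(j-1)-(i-1)$. Define
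\[
\gamma_\lambda:=\sum_{s\in\lambda}\gamma(s),\qquad
(N)_\lambda:=\prod_{s\in\lambda}\bigl(N+\gamma(s)\bigr),
\]
\[
w_\lambda:=\prod_{s\in\lambda}\frac{\alpha}{(\alpha a(s)+l(s)+1)(\alpha a(s)+l(s)+\alpha)} .
\]
We need the following standard facts; see~\cite{Sta89} and~\cite[Chapter~VI]{Mac95}.

\begin{itemize}
\item[(J1)] In $N$ variables $y=(y_1,\dots,y_N)$, the polynomial $J_\lambda$ has non-negative coefficients, vanishes if $\ell(\lambda)>N$, and satisfies $J_\lambda(1,\dots,1)=(N)_\lambda$. If $\ell(\rho)\le N$, then $J_{\rho+(1^N)}(y)$ is a constant multiple of $y_1\cdots y_NJ_\rho(y)$.
\item[(J2)] The $J_\lambda$ are orthogonal, with squared norms $\alpha^{\abs\lambda}/w_\lambda$, for a scalar product in which multiplication by $p_1$ has adjoint $\alpha\partial_1$. Moreover, $\sum_{\lambda\vdash k}w_\lambda J_\lambda=p_1^k/k!$.
\item[(J3)] We have $DJ_\lambda=\gamma_\lambda J_\lambda$, where
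\[
2D:=\sum_{i,j\ge1}\bigl(\alpha\,ij\,p_{i+j}\partial_i\partial_j+(i+j)p_ip_j\partial_{i+j}\bigr)+(\alpha-1)\sum_{i\ge1}i(i-1)p_i\partial_i .
\]
\item[(J4)] We have $p_1J_\mu=\sum_\lambda\pi_{\mu\lambda}J_\lambda$, where $\pi_{\mu\lambda}=0$ unless $\lambda$ is obtained from $\mu$ by adding a box. If $\ell(\mu)=N$ and $\mu^+:=(\mu_1,\dots,\mu_N,1)$, then
\[
\pi_{\mu\mu^+}=\prod_{i=1}^N\frac{\alpha\mu_i+N-i}{\alpha\mu_i+N-i+1}.
\]
\end{itemize}

Comparing the coefficients of $p_1^{\abs\mu+1}$ in (J4) shows that $\sum_\lambda\pi_{\mu\lambda}=1$. Define
\begin{equation}
\label{eq:Psi}
\Psi_N(y):=\sum_{\ell(\lambda)\le N}\frac{w_\lambda J_\lambda(y)}{(N)_\lambda}=\sum_{k\ge0}\frac{M_k(y)}{k!},
\end{equation}
where $M_k$ is homogeneous of degree $k$. By (J1) and (J2), $\Psi_N$ is entire and
\begin{equation}
\label{eq:crude}
\abs{\Psi_N(y)}\le\exp\bigl(\max_i\abs{y_i}\bigr),\qquad y\in\mathbb C^N .
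\end{equation}
In the usual notation $\Psi_N(y)={}_0F_1^{(\alpha)}(N/\alpha;y/\alpha)$. The classical formula for the Fourier transform of Haar measure (see~\cite{Jam64}, and~\cite[\S2.2, \S3]{Ros07} for all three fields) reads
\begin{equation}
\label{eq:psi_Psi}
\psi_A(\xi)=\Psi_N(-tAA^*).
\end{equation}
Equivalently, $\E X_A^{2k}=(2k-1)!!\,M_k(AA^*)$.

\subsection{A shift identity}

Let $\nabla:=\sum_{i=1}^N\partial/\partial y_i$. Note that $N':=N+2\alpha$ is an integer for each of the three groups.

\begin{proposition}
\label{pr:shift}
For all $y\in\mathbb C^N$,
\begin{equation}
\label{eq:shift}
\Psi_N(y)-\nabla\Psi_N(y)=\sigma_N\,y_1\cdots y_N\,\Psi_{N'}(y,0,\dots,0),
\qquad\sigma_N:=\frac{\alpha^N\,\Gamma(1+\alpha)}{N!\,\Gamma(N+1+\alpha)} .
\end{equation}
\end{proposition}

\begin{proof}
On polynomials in the power sums, $\nabla$ acts as
\begin{equation}
\label{eq:nabla}
N\partial_1+\sum_{j\ge1}(j+1)p_j\partial_{j+1}=N\partial_1+[\partial_1,D].
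\end{equation}
Taking adjoints in (J4) gives $w_\lambda\partial_1J_\lambda=\sum_\mu\pi_{\mu\lambda}w_\mu J_\mu$. When $\lambda$ is $\mu$ with one box added, $N+\gamma_\lambda-\gamma_\mu=(N)_\lambda/(N)_\mu$. Hence (J3) and \eqref{eq:nabla} yield the formula of Lassalle and Kaneko~\cite{Las90,Kan93},
\begin{equation}
\label{eq:lower}
\frac{w_\lambda\nabla J_\lambda}{(N)_\lambda}=\sum_\mu\pi_{\mu\lambda}\frac{w_\mu J_\mu}{(N)_\mu},\qquad\ell(\lambda)\le N .
\end{equation}
Sum over $\lambda$ and use $\sum_\lambda\pi_{\mu\lambda}=1$. The only pairs missing from the sum are those with $\ell(\mu)=N$ and $\lambda=\mu^+$, so
\begin{equation}
\label{eq:defect}
\Psi_N-\nabla\Psi_N=\sum_{\ell(\mu)=N}\pi_{\mu\mu^+}\frac{w_\mu J_\mu}{(N)_\mu}.
\end{equation}

Write $\mu=\rho+(1^N)$. By (J1), $J_\mu/(N)_\mu=y_1\cdots y_NJ_\rho/(N)_\rho$. The boxes of $\mu$ outside the first column have the same arms and legs as those of $\rho$, while the box $(i,1)$ has arm $\rho_i$ and leg $N-i$. With $n_i:=N-i+1$, it follows that
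\[
\pi_{\mu\mu^+}w_\mu=w_\rho\prod_{i=1}^N\frac{\alpha}{(n_i+\alpha\rho_i)(n_i+\alpha\rho_i+\alpha)} .
\]
On the other hand, a telescoping product along each row gives
\[
\frac{(N')_\rho}{(N)_\rho}=\prod_{i=1}^N\frac{(n_i+\alpha\rho_i)(n_i+\alpha\rho_i+\alpha)}{n_i(n_i+\alpha)} .
\]
Thus $\pi_{\mu\mu^+}w_\mu=\sigma_Nw_\rho(N)_\rho/(N')_\rho$, and \eqref{eq:defect} becomes \eqref{eq:shift}.
\end{proof}

\begin{remark}
When all the $y_i$ are equal, \eqref{eq:shift} corresponds to Forrester's formula for the density of the smallest eigenvalue at the hard edge of the Laguerre ensembles~\cite{For94}. For $\beta=2$, the vanishing of the left-hand side in degrees below $N$ is the lowest Virasoro constraint of the one-link integral~\cite{MMS96}.
\end{remark}

\subsection{The moments}
\label{sse:mom}

For $k\le N$ the restriction on $\ell(\lambda)$ in \eqref{eq:Psi} is void. We then regard $M_k$ as a polynomial in independent variables $p_1,p_2,\dots$.

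\begin{lemma}
For $1\le k\le N$,
\begin{gather}
\label{eq:binomial}
M_k(AA^*)=\sum_{j=0}^k\binom kjM_j(B),\\
\label{eq:recursion}
\Bigl(N+\frac2kD\Bigr)M_k=p_1M_{k-1}.
\end{gather}
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:shift} has no terms of degree less than $N$. Therefore $\nabla M_k=kM_{k-1}$ for $k\le N$, and \eqref{eq:binomial} is Taylor's formula.

Let $\lambda\vdash k$. Comparing the coefficients of $p_1^k$ in (J3) shows that the coefficient of $p_1^{k-2}p_2$ in $J_\lambda$ is $\gamma_\lambda$. By \eqref{eq:nabla}, the coefficient of $p_1^{k-1}$ in \eqref{eq:lower} then gives
\[
\sum_\mu\frac{\pi_{\mu\lambda}w_\mu}{(N)_\mu}=(Nk+2\gamma_\lambda)\frac{w_\lambda}{(N)_\lambda}.
\]
Multiplying by $(k-1)!\,J_\lambda$ and summing over $\lambda$, we obtain \eqref{eq:recursion}.
\end{proof}

The first two steps of the recursion are
\[
M_1=\frac{p_1}N,\qquad M_2=\frac{(N+\alpha-1)p_1^2-\alpha p_2}{N(N-1)(N+\alpha)} .
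\]
Since $\tr B=0$, we have $M_1(B)=0$ and $\kappa_4=3M_2(B)$, which is \eqref{eq:kappa}. Set $K:=\lfloor N/256\rfloor$.

\begin{proposition}
\label{pr:moments}
We have
\begin{alignat}{2}
\label{eq:M1}
M_k(AA^*)&\le2^k,&\qquad&0\le k\le K+1,\\
\label{eq:M2}
\abs{M_k(B)}&\le4^{-k},&&0\le k\le K,\\
\label{eq:M3}
\abs{M_k(B)}&\le Ck^24^{-k}\Delta\eps,&&3\le k\le K .
\end{alignat}
\end{proposition}

\begin{proof}
Fix $1\le k\le N/4$, put $\omega:=N/(4k)\ge1$, and introduce the norm
\[
\Bigl\lVert\sum_\rho m_\rho p_\rho\Bigr\rVert_\omega:=\sum_\rho\abs{m_\rho}\omega^{\abs\rho-\ell(\rho)} .
\]
Multiplication by $p_1$ is an isometry. Let $\rho\vdash j$. The three terms of $2D$ act on $p_\rho$ by joining two parts, cutting a part, and leaving $\rho$ unchanged. The absolute values of their coefficients add up, respectively, to
\[
\alpha\sum_{a\ne b}\rho_a\rho_b,\qquad\sum_a\rho_a(\rho_a-1),\qquad\abs{\alpha-1}\sum_a\rho_a(\rho_a-1).
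\]
Each operation increases $\abs\rho-\ell(\rho)$ by at most one, and $\alpha\le2$. Hence $2D$ has norm at most $2\omega j(j-1)$ in degree $j$. For $j\le k$ the operator $2D/j$ therefore has norm at most $N/2$, and \eqref{eq:recursion} gives $\norm{M_j}_\omega\le(2/N)\norm{M_{j-1}}_\omega$. Thus
\begin{equation}
\label{eq:norm}
\norm{M_k}_\omega\le(2/N)^k .
\end{equation}
Since $0\le p_\rho(AA^*)\le N^k$ for $\rho\vdash k$, this proves \eqref{eq:M1}.

Now let $k\ge2$. If $\rho\vdash k$ has a part equal to one, then $p_\rho(B)=0$. Otherwise $d:=k-\ell(\rho)$ is at least $q:=\lceil k/2\rceil$. We have $\norm B\le\nu^2$, so $\abs{p_j(B)}\le\nu^{2(j-2)}\tr B^2$ for $j\ge2$. Using $\tr B^2=N^3\Delta$ for one part of $\rho$ and $\tr B^2\le N\nu^2$ for the others, we find
\[
\abs{p_\rho(B)}\le N^3\Delta\,N^{\ell(\rho)-1}\nu^{2(d-1)}=N^{k+d}\Delta\,\eps^{d-1}.
\]
Because $4k\eps\le1$ and $2^k\le4^q$, inequality \eqref{eq:norm} yields
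\[
\abs{M_k(B)}\le2^k\,4k\Delta\max_{d\ge q}(4k\eps)^{d-1}\le16k\Delta\,(16k\eps)^{q-1}.
\]
If $k\le K$, then $16k\Delta\le16k\eps\le1/16$, and \eqref{eq:M2} and \eqref{eq:M3} follow.
\end{proof}

\section{Proof of the Berry-Ess\'een inequality}
\label{se:be}

\subsection{Decay of the characteristic function}

The moments control $\psi_A(\xi)$ only for $\abs\xi\le c\sqrt N$. For larger $\xi$ we use a different argument. Take $A=\diag(\nu_1,\dots,\nu_N)$, equip $\mathbb K^{N\times N}$ with the scalar product $\rpart\tr PQ^*$ and the associated norm $\norm\cdot_2$, and put
\begin{equation}
\tau(U):=\frac1{2N}\norm{A-UAU}_2^2=1-\frac1N\rpart\tr(AU)^2 .
\end{equation}
This is a multiple of the squared gradient of $X_A$, which also underlies Meckes' proof~\cite{Mec08}.

\begin{lemma}
\label{le:flow}
For all real $\xi$,
\[
\abs{\psi_A(\xi)}\le\E\exp\left(-\frac{\tau(U)}{80}\min\Bigl(\xi^2,\frac{N\abs\xi}\nu\Bigr)\right).
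\]
\end{lemma}

\begin{proof}
We may assume that $\xi>0$. The gradient of $S(U):=\rpart\tr AU$ on $\GN$ is $\frac12(A-UAU)$. If $\{T_a\}$ is an orthonormal basis of the Lie algebra, then $\sum_aT_a^2=-\Lambda I$ with $\Lambda=\dim\GN/N\le3N$. Hence the Laplacian of $S$ is $-\Lambda S$, and the vector field $A-UAU$ has divergence $-2\Lambda S$. Let $U_z$ be its flow,
\begin{equation}
\label{eq:ode}
\frac{dU_z}{dz}=V_z:=A-U_zAU_z,\qquad U_0=U,
\end{equation}
and write $s(z):=S(U_z)$. By Liouville's formula for the Jacobian of a flow, for real $z$,
\begin{equation}
\label{eq:liouville}
\psi_A(\xi)=\E\exp\left(i\xi\sqrt\beta\,s(z)-2\Lambda\int_0^zs(v)\,dv\right).
\end{equation}

We continue this identity to complex $z$. Represent matrices over $\mathbb K$ by real $\beta N\times\beta N$ matrices. The adjoint becomes the transpose, and $\rpart\tr$ becomes $\beta^{-1}\operatorname{tr}$, where $\operatorname{tr}$ is the ordinary trace. Regard \eqref{eq:ode} as an equation for complex matrices of this size. Its right-hand side has operator norm at most $5\nu$ as long as $\norm{U_z}\le2$. So the solution is holomorphic, with $\norm{U_z}\le2$, in the disc $\abs z<1/(5\nu)$. There \eqref{eq:liouville} remains true with $s(z)=\beta^{-1}\operatorname{tr}AU_z$. So does the relation
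\[
s'(z)=\frac1{2\beta}\operatorname{tr}V_zV_z^{\mathsf T},
\]
since both sides are holomorphic and agree for real $z$. In particular, $s'(0)=N\tau$.

Differentiating \eqref{eq:ode} gives $V_z'=-V_zAU_z-U_zAV_z$. By Gronwall's inequality, in the Hilbert-Schmidt norm, $\norm{V_z-V_0}_2\le(e^{4\nu\abs z}-1)\norm{V_0}_2$. Therefore
\[
\abs{s'(z)-N\tau}\le\bigl(e^{8\nu\abs z}-1\bigr)N\tau\le\tfrac12N\tau,\qquad\abs z\le\frac1{20\nu}.
\]
Since $s(0)$ is real, $\frac12\eta N\tau\le\ipart s(i\eta)\le\frac32\eta N\tau$ for $0\le\eta\le1/(20\nu)$. Setting $z=i\eta$ in \eqref{eq:liouville}, we obtain
\[
\abs{\psi_A(\xi)}\le\E\exp\Bigl(-\eta N\tau\bigl(\tfrac12\xi-\tfrac32\Lambda\eta\bigr)\Bigr).
\]
Choose $\eta=\frac1{20}\min(\xi/N,1/\nu)$. Then $\frac32\Lambda\eta\le\xi/4$, and the lemma follows.
\end{proof}

\begin{proposition}
\label{pr:decay}
For every $m\ge0$ and all real $\xi$,
\begin{equation}
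\abs{\psi_A(\xi)}\le C_m\exp\Bigl(-c\min\bigl(\xi^2,N^2/\nu^2\bigr)\Bigr)\min\bigl(1,N^2/\abs\xi\bigr)^m .
\end{equation}
\end{proposition}

\begin{proof}
We need two bounds on the lower tail of $\tau$. For the first we use concentration of measure~\cite[Theorem~5.17]{Mec19}. On each connected component of $\GN$, a function with Lipschitz constant $L$ for $\norm\cdot_2$ falls below its mean by more than $u$ with probability at most $\exp(-cNu^2/L^2)$. For $\tau$ we can take $L=2\nu/\sqrt N$.

Multiplying two rows by $-1$ preserves each component. Applying this to row $j$ and a row other than $j$ and $k$ shows that $U_{jk}U_{kj}$ has mean zero for $j\ne k$. As $\abs{U_{jj}}^2$ has mean $1/N$, the mean of $\tau$ on each component is at least $1-1/N$. Thus $\Prob\{\tau\le\frac12\}\le e^{-cN^2/\nu^2}$, and lemma~\ref{le:flow} gives
\begin{equation}
\label{eq:decay1}
\abs{\psi_A(\xi)}\le2\exp\Bigl(-c\min\bigl(\xi^2,N^2/\nu^2\bigr)\Bigr).
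\end{equation}

For the second bound, let $n$ be a fixed positive integer. Keeping only the first row of $AU-U^*A$, and using $\nu_1\ge1$, we have
\[
2N\tau=\norm{AU-U^*A}_2^2\ge\sum_{k=2}^N\abs{U_{1k}-\overline U_{k1}\nu_k/\nu_1}^2 .
\]
Conditionally on the first column of $U$, the vector $(U_{12},\dots,U_{1N})$ is uniform on the sphere of radius $\varrho=(1-\abs{U_{11}}^2)^{1/2}$ in $\R^{\beta(N-1)}$. For large $N$, its first $2n$ real coordinates have a joint density bounded by $C_nN^n\varrho^{-2n}$. Moreover $\E\varrho^{-2n}\le C_n$, because $\varrho^2$ has the beta distribution with parameters $\beta(N-1)/2$ and $\beta/2$. It follows that $\Prob\{\tau\le u\}\le C_n(N^2u)^n$, and hence that $\E e^{-v\tau}\le C_n(N^2/v)^n$ for $v>0$. For $\abs\xi\ge1$, lemma~\ref{le:flow} now gives
\begin{equation}
\label{eq:decay2}
\abs{\psi_A(\xi)}\le C_n\bigl(N^2/\abs\xi\bigr)^n .
\end{equation}
The proposition follows by taking the geometric mean of \eqref{eq:decay1} and \eqref{eq:decay2}, with $n\ge2m$, when $\abs\xi\ge N^2$.
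\end{proof}

\subsection{Comparison with the identity}

Formula \eqref{eq:binomial} suggests approximating $\psi_A$ by
\begin{equation}
G_A(\xi):=e^{-t}\sum_{k=0}^KM_k(B)\frac{(-t)^k}{k!}.
\end{equation}
Write $\mathcal E_A:=\psi_A-G_A$. Note that $\mathcal E_I(\xi)=\psi_I(\xi)-e^{-t}$.

\begin{lemma}
\label{le:additive}
For every $m\ge0$ we have $\abs{\mathcal E_A(\xi)}\le C_me^{-cN}(1+\abs\xi)^{-m}$.
\end{lemma}

\begin{proof}
The coefficient of $(-t)^k/k!$ in $G_A$ is $\sum_{j\le\min(k,K)}\binom kjM_j(B)$. By \eqref{eq:binomial} it equals $M_k(AA^*)$ for $k\le K$, and by \eqref{eq:M2} it is always bounded by $2^k$. Taylor's formula for $\cos\xi X_A$ and \eqref{eq:M1} then give, for $t\le K/20$,
\[
\abs{\mathcal E_A(\xi)}\le\frac{(2t)^{K+1}}{(K+1)!}+\sum_{k>K}\frac{(2t)^k}{k!}\le3\left(\frac e{10}\right)^{K+1}.
\]
For $t\ge K/20$ we have $\abs{G_A(\xi)}\le e^{-3t/4}$ by \eqref{eq:M2}, and we bound $\psi_A$ by proposition~\ref{pr:decay}, in which $\min(\xi^2,N^2/\nu^2)\ge cN$. In both ranges, powers of $N$ are absorbed by halving $c$.
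\end{proof}

This error may be far larger than $\Delta$. We remove the difficulty by observing that $\mathcal E_A$ is stationary at $A=I$.

\begin{proposition}
\label{pr:compare}
For every $m\ge0$ we have $\abs{\mathcal E_A(\xi)-\mathcal E_I(\xi)}\le C_m\Delta\,e^{-cN}(1+\abs\xi)^{-m}$.
\end{proposition}

\begin{proof}
Let $s_0:=(\tr B^2)^{1/2}=(N^3\Delta)^{1/2}$. If $s_0\ge\frac12$, the claim follows from lemma~\ref{le:additive}, and if $s_0=0$ it is trivial. Otherwise write $B=s_0H$, where $H$ is diagonal, $\tr H=0$ and $\tr H^2=1$. For $\abs s\le\frac12$ the matrices $A_s:=(I+sH)^{1/2}$ satisfy our normalisation. Fix $\xi$ and set $u(s):=\mathcal E_{A_s}(\xi)$.

By \eqref{eq:psi_Psi}, $\mathcal E_A(\xi)$ is the restriction of a smooth symmetric function of the eigenvalues of $AA^*$. Its gradient at $(1,\dots,1)$ has equal components. Since $\tr H=0$, we have $u'(0)=0$.

The first three derivatives of $X_{A_s}$ in $s$ are bounded by $CN$. Also $M_k(sH)=s^kM_k(H)$, and $\abs{M_k(H)}\le2^{-k}$ by \eqref{eq:M2} applied to $A_{1/2}$. Therefore
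\[
\norm{u'''}_\infty\le CN^3(1+\abs\xi)^3,
\]
where the supremum is over $[-\frac12,\frac12]$. On this interval the Landau-Kolmogorov inequality states that
\[
\norm{u''}_\infty\le C\bigl(\norm u_\infty+\norm u_\infty^{1/3}\norm{u'''}_\infty^{2/3}\bigr).
\]
Bounding $\norm u_\infty$ by lemma~\ref{le:additive}, with $3m+6$ in place of $m$, we obtain $\norm{u''}_\infty\le C_me^{-cN}(1+\abs\xi)^{-m}$. Finally, $\abs{u(s_0)-u(0)}\le\frac12N^3\Delta\norm{u''}_\infty$.
\end{proof}

We can now prove theorem~\ref{th:be}. Since $M_1(B)=0$ and $M_2(B)=\kappa_4/3$,
\[
\psi_A(\xi)-\psi_I(\xi)-\frac{\kappa_4}{24}\xi^4e^{-t}=e^{-t}\sum_{k=3}^KM_k(B)\frac{(-t)^k}{k!}+\mathcal E_A(\xi)-\mathcal E_I(\xi).
\]
By \eqref{eq:M3} the first term on the right is at most $C\Delta\eps\,t^3e^{-t/2}$ in modulus. Proposition~\ref{pr:compare} bounds the rest.\qed

\section{The superexponential term}
\label{se:identity}

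It remains to understand $\mathcal E_I$. We shall show that it is concentrated near $\xi=\pm R$, where
\[
R:=\sqrt{2N}.
\]
Let $P$ be the $N'\times N'$ diagonal projection of rank $N$. Proposition~\ref{pr:shift} gives the derivative of $e^t\Psi_N(-tI)$, and integrating it we obtain the exact formula
\begin{equation}
\label{eq:exact}
\mathcal E_I(\xi)=(-1)^N\sigma_Ne^{-t}\int_0^tu^Ne^u\,\Psi_{N'}(-uP)\,du .
\end{equation}

\begin{lemma}
\label{le:Q}
As $N\to\infty$, the entire functions $Q_N(z):=e^{Nz}\Psi_{N'}(-NzP)$ converge to $e^{2\alpha z}$ uniformly on compact subsets of $\mathbb C$.
\end{lemma}

\begin{proof}
Let $P^\perp:=I-P$, which has rank $2\alpha$. We apply proposition~\ref{pr:shift} again, now in dimension $N'$, to the derivative in $v$ of $e^v\Psi_{N'}(uP^\perp-vI)$. Integrate along the segment from $0$ to $u\in\mathbb C$, on which $\norm{uP^\perp-vI}\le\abs u$. By \eqref{eq:crude},
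\[
\abs{e^u\Psi_{N'}(-uP)-\Psi_{N'}(uP^\perp)}\le\sigma_{N'}\abs u^{N'+1}e^{2\abs u}.
\]
Since $\sigma_{N'}\le C^NN^{-2N}$, this tends to zero uniformly for $u=O(N)$. Next,
\[
\Psi_{N'}(NzP^\perp)=\sum_{\ell(\lambda)\le2\alpha}w_\lambda J_\lambda(I_{2\alpha})\,z^{\abs\lambda}\,\frac{N^{\abs\lambda}}{(N')_\lambda}.
\]
The last factor lies in $(0,1]$ and tends to one for each $\lambda$. By dominated convergence and (J2), the sum tends to $e^{2\alpha z}$ locally uniformly.
\end{proof}

\begin{proposition}
\label{pr:identity}
There are smooth functions $q_N$, compactly supported in $[-R/2,\infty)$, such that
\begin{equation}
\label{eq:qN}
\bigl|q_N^{(j)}(y)\bigr|\le C_je^{-y^2/4}\quad(j\ge0),\qquad\lim_{N\to\infty}q_N(y)=e^{-y^2},
\end{equation}
and, for every $m\ge0$,
\begin{equation}
\label{eq:EI}
\abs{\mathcal E_I(\xi)-(-1)^Nh_N\,q_N(\abs\xi-R)}\le C_mh_Ne^{-cN}(1+\abs\xi)^{-m}.
\end{equation}
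\end{proposition}

\begin{proof}
Put $z:=t/N=\xi^2/R^2$. Formula \eqref{eq:exact} can be written as
\begin{equation}
\label{eq:W}
\mathcal E_I(\xi)=(-1)^Nh_N\bigl(ze^{1-z}\bigr)^NzW_N(z),\qquad
W_N(z):=\frac{\sigma_NN^{N+1}}{e^Nh_N}\int_0^1v^NQ_N(vz)\,dv .
\end{equation}
Stirling's formula gives $\sigma_NN^Ne^{-N}/h_N\to e^{-2\alpha}$. By lemma~\ref{le:Q}, $W_N(z)\to e^{2\alpha(z-1)}$ locally uniformly in $\mathbb C$, and so the derivatives converge too.

We first show that $\abs{\mathcal E_I}$ is bounded by the right-hand side of \eqref{eq:EI} when $z\notin[\frac12,L]$, for a suitable constant $L\ge2$. There are three ranges.

If $z\le\frac12$, then $ze^{1-z}\le\sqrt e/2<1$, and the bound follows from \eqref{eq:W}.

Suppose next that $z\ge L$ and $t\le N^2$. By \eqref{eq:psi_Psi}, $\Psi_{N'}(-uP)$ is the characteristic function, on $\mathrm G(N')$, associated with the matrix $(N'/N)^{1/2}P$, evaluated at $(2uN/N')^{1/2}$. Proposition~\ref{pr:decay} gives $\abs{\Psi_{N'}(-uP)}\le Ce^{-c_0u}$ for $0\le u\le N^2$, with an absolute constant $c_0\in(0,1]$. Hence, by \eqref{eq:exact},
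\[
\abs{\mathcal E_I(\xi)}\le C\sigma_Nt^{N+1}e^{-c_0t}\le Ch_N\,t\bigl(ze^{1-c_0z}\bigr)^N\le Ch_N\,t\,e^{-c_0t/2},
\]
provided $L$ is chosen so that $ze^{1-c_0z/2}\le1$ for $z\ge L$. This suffices.

If $t\ge N^2$, we apply proposition~\ref{pr:decay} directly to $\psi_I$, for which $\nu=1$. It provides a factor $e^{-cN^2}$, whereas $h_N\ge e^{-CN\log N}$.

Now choose a smooth function $0\le\chi\le1$ that is supported in $[\frac14,L+1]$ and equals one on $[\frac12,L]$. For $y>-R$ define
\[
q_N(y):=\bigl(ze^{1-z}\bigr)^Nz\,W_N(z)\chi(z),\qquad z=(1+y/R)^2,
\]
and set $q_N(y):=0$ otherwise. Then \eqref{eq:EI} holds. We have $(ze^{1-z})^N=e^{\varphi(y)}$ with
\[
\varphi(y)=R^2\log(1+y/R)-Ry-y^2/2 .
\]
Clearly $\varphi(y)\le-y^2/2$, and $\varphi(y)\to-y^2$ as $N\to\infty$. For $y\ge-R/2$ we have $\abs{\varphi'(y)}\le3\abs y$, and each higher derivative is bounded. Since $W_N(1)\to1$, this proves \eqref{eq:qN}.
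\end{proof}

\section{Proof of theorem~\ref{th:vector}}
\label{se:vector}

In this section all constants may depend on $r$. Let $u_N$ be the function on $\R^r$ whose Fourier transform $\int e^{i\zeta\cdot x}u_N(x)\,dx$ equals $(-1)^Nh_Nq_N(\abs\zeta-R)$. Put $H_N:=h_NR^{(r-1)/2}$. By \eqref{eq:qN} and Plancherel's theorem,
\begin{equation}
\label{eq:weighted}
\bigl\lVert(1+\abs x)^{r+1}u_N\bigr\rVert_{L^2}\le CH_N .
\end{equation}

\subsection{Expansion of the density}

\begin{proposition}
\label{pr:density}
The vector $\mathbf X$ has a density $f$, and
\begin{equation}
\label{eq:density}
\bigl\lVert f-\phi_r-\tfrac1{24}\kappa(\partial)\phi_r-u_N\bigr\rVert_{L^1}\le\frac{C(\Delta_*+h_N)}N .
\end{equation}
\end{proposition}

\begin{proof}
For $\abs\theta=1$, the characteristic function of $\mathbf X$ at $\zeta=\xi\theta$ is $\psi_{A(\theta)}(\xi)$. It is integrable by proposition~\ref{pr:decay}, so $f$ exists. Define
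\[
P_k(\zeta):=\frac{1}{2^kk!}\,M_k\bigl(A(\zeta)A(\zeta)^*-\abs\zeta^2I\bigr).
\]
This is a homogeneous polynomial of degree $2k$, with $P_1=0$ and $P_2=\kappa/24$. The Fourier transform of $\sum_{k=0}^KP_k(\partial)\phi_r$ is $G_{A(\theta)}(\xi)$. Write
\[
f=\phi_r+\sum_{k=2}^KP_k(\partial)\phi_r+u_N+v .
\]
Propositions~\ref{pr:compare} and~\ref{pr:identity}, with $m=r+1$, show by Fourier inversion that
\begin{equation}
\label{eq:v}
\norm v_\infty\le C(\Delta_*+h_N)e^{-cN}.
\end{equation}

The function $\widetilde P_k:=\phi_r^{-1}P_k(\partial)\phi_r$ is the orthogonal projection of $P_k$, in $L^2(\phi_r\,dx)$, on the Hermite polynomials of degree $2k$. Furthermore,
\[
\E\abs{\mathbf Z}^{4k}=4^k\,\frac{\Gamma(2k+r/2)}{\Gamma(r/2)}\le C4^kk^r\bigl(2^kk!\bigr)^2 .
\]
Therefore
\[
\bigl(\E\widetilde P_k(\mathbf Z)^2\bigr)^{1/2}\le\bigl(\E P_k(\mathbf Z)^2\bigr)^{1/2}\le C2^kk^{r/2}\max_{\abs\theta=1}\abs{M_k\bigl(A(\theta)A(\theta)^*-I\bigr)}.
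\]
By \eqref{eq:kappa}, this is at most $C\Delta_*$ for $k=2$. By \eqref{eq:M3}, its sum over $3\le k\le K$ is at most $C\Delta_*/N$. In particular, $\sum_{k=3}^K\norm{P_k(\partial)\phi_r}_{L^1}\le C\Delta_*/N$.

It remains to bound $\norm v_{L^1}$. On the ball $\abs x\le2N$ we use \eqref{eq:v}. Outside it $f$ vanishes, so $\abs v\le\phi_r+\sum_{k=2}^K\abs{P_k(\partial)\phi_r}+\abs{u_N}$. The integral of $\phi_r$ over this region is at most $Ce^{-N^2}$. By the Cauchy-Schwarz inequality, the Hermite terms contribute at most $C\Delta_*e^{-N^2/2}$, and by \eqref{eq:weighted} $u_N$ contributes at most $CH_NN^{-1-r/2}$. Each of these is $O\bigl((\Delta_*+h_N)/N\bigr)$.
\end{proof}

\subsection{Averaging the oscillations}

Let $\mathcal J$ denote the Bessel function of the first kind of order $r/2-1$, and put $\vartheta_r:=(r-1)\pi/4$. Since $u_N$ is radial,
\[
u_N(x)=\frac{(-1)^Nh_N}{(2\pi)^{r/2}\abs x^{r/2-1}}\int_0^\infty q_N(\xi-R)\,\xi^{r/2}\mathcal J(\xi\abs x)\,d\xi .
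\]
We insert $\mathcal J(s)=\sqrt{2/(\pi s)}\,\bigl(\cos(s-\vartheta_r)+O(s^{-1})\bigr)$ and substitute $\xi=R+y$. By \eqref{eq:qN}, $q_N(y)(1+y/R)^{(r-1)/2}$ converges to $e^{-y^2}$ in $L^1(\R)$. Hence
\begin{equation}
\label{eq:profile}
u_N(x)=(-1)^N\Omega_N(x)\cos(R\abs x-\vartheta_r)+o(H_N),
\end{equation}
uniformly on each annulus $\delta\le\abs x\le1/\delta$. By \eqref{eq:weighted} and the Cauchy-Schwarz inequality, the integral of $\abs{u_N}/H_N$ over the complement of the annulus tends to zero as $\delta\to0$, uniformly in $N$. The same is true of $\Omega_N/H_N$, which is a fixed integrable function. Thus \eqref{eq:profile} holds in $L^1(\R^r)$.

For real $g_1,g_2\in L^1(\R^r)$ we have, as $R\to\infty$,
\begin{equation}
\label{eq:average}
\int_{\R^r}\abs{g_1\pm g_2\cos(R\abs x-\vartheta_r)}dx\longrightarrow
\mathcal I(g_1,g_2):=\frac1{2\pi}\int_{\R^r}\int_0^{2\pi}\abs{g_1+g_2\cos\vartheta}d\vartheta\,dx .
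\end{equation}
This is clear for functions that are step functions in polar coordinates. Both sides are $1$-Lipschitz in $g_1$ and in $g_2$, so it holds in general, and uniformly on compact subsets of $L^1\times L^1$. Pairing $\vartheta$ with $\vartheta+\pi$ shows that
\begin{equation}
\label{eq:nocancel}
\max\Bigl(\norm{g_1}_{L^1},\frac2\pi\norm{g_2}_{L^1}\Bigr)\le\mathcal I(g_1,g_2)\le\norm{g_1}_{L^1}+\norm{g_2}_{L^1}.
\end{equation}

Take $g_1=\kappa(\partial)\phi_r/24$ and $g_2=\Omega_N$. We have seen that $\norm{g_1}_{L^1}\le C\Delta_*$. Evaluating the Fourier transform of $g_1$ on the unit sphere and using \eqref{eq:kappa}, we also find $\norm{g_1}_{L^1}\ge c\Delta_*$. By \eqref{eq:nocancel}, $\mathcal I(g_1,g_2)$ is of exact order $\Delta_*+H_N$.

After division by $\Delta_*+H_N$, the pair $(g_1,g_2)$ stays in a bounded subset of a fixed finite-dimensional space. So \eqref{eq:density}, \eqref{eq:profile} and \eqref{eq:average} give
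\[
2\,\dTV(\mathbf X,\mathbf Z)=\norm{f-\phi_r}_{L^1}=\mathcal I(g_1,g_2)+o(\Delta_*+H_N),
\]
uniformly in $A_1,\dots,A_r$. This proves the theorem for large $N$. For the finitely many remaining $N\ge2$, the two-sided bound follows from $\Prob\{\abs{\mathbf Z}>2N\}\le\dTV(\mathbf X,\mathbf Z)\le1$.\qed

\section{Proof of theorems~\ref{th:order} and~\ref{th:asymptotics}}
\label{se:main}

The statements about $\dTV(A)$ are the case $r=1$ of theorem~\ref{th:vector}, combined with \eqref{eq:kappa}.

For the Kolmogorov distance we integrate \eqref{eq:density} with $r=1$:
\[
F_A(x)-\Phi(x)=-\frac{\alpha\Delta}8\phi'''(x)+\int_{-\infty}^xu_N(y)\,dy+O\left(\frac{\Delta+h_N}N\right).
\]
The Fourier transform of $u_N$ is smooth, compactly supported and zero near the origin. Therefore
\begin{align*}
\int_{-\infty}^xu_N(y)\,dy&=\frac{(-1)^Nh_N}\pi\int_{-R/2}^\infty\frac{\sin\bigl((R+y)x\bigr)}{R+y}\,q_N(y)\,dy\\
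&=\frac{(-1)^Nh_N}{\sqrt{2\pi N}}\Bigl(e^{-x^2/4}\sin Rx+o(1)\Bigr)
\end{align*}
uniformly in $x$, because $q_N(y)/(1+y/R)$ converges to $e^{-y^2}$ in $L^1(\R)$. Thus, uniformly in $x$ and $A$,
\[
F_A(x)-\Phi(x)=-\frac{\alpha\Delta}8\phi'''(x)+\frac{(-1)^Nh_N}{\sqrt{2\pi N}}\,e^{-x^2/4}\sin Rx+o\left(\Delta+\frac{h_N}{\sqrt N}\right).
\]
The factor $\sin Rx$ takes both values $\pm1$ in every interval of length $2\pi/R$, while $\phi'''$ and $e^{-x^2/4}$ are uniformly continuous. Hence the supremum of $\abs{F_A-\Phi}$ equals the right-hand side of \eqref{eq:K_asy}, up to an error $o(\Delta+h_N/\sqrt N)$. That right-hand side is of exact order $\Delta+h_N/\sqrt N$.

This proves \eqref{eq:K_asy}, and also theorem~\ref{th:order} for large $N$. For the remaining values of $N$ it is enough to note that $1-\Phi(2N)\le\dK(A)\le1$.\qed

\end{document}
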